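\documentclass[11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\NP}{\operatorname{NP}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\lmin}{\lambda_{\min}}

\title[Supersingular ray class fields]
{Supersingular ray class fields and an analogue of the Ree curve in characteristic five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $\cX_{q,d}$ be the curve of
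the ray class field of $\F_q(x)$ of modulus $(d+1)\infty$ in which all
finite rational places split. This family contains the Hermitian,
Suzuki and Ree curves. We determine all pairs $(q,d)$ for which
$\cX_{q,d}$ is supersingular. Apart from the curves built from
quadratic forms, there are exactly two supersingular families: the Ree
curves in characteristic $3$, and the curves
\[
 y^Q+y=x^{Q+1},\qquad z^q-z=x^{2Q}(x^q-x),\qquad q=Q^2,
\]
in characteristic $5$. We compute the $L$-polynomial of the latter.

We also show that the generalized Ree curve has first Newton slope
$1/3$ for every $p>3$, and that the $i$-th Ree layer has first slope
$1/(i+1)+O(1/p)$, uniformly in $i$ and $q$. For every $d>p\sqrt q$ the
first slope of $\cX_{q,d}$ is $\sqrt q/d$ up to a factor bounded in
terms of $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $q:=p^e$, and put $s:=\lfloor e/2\rfloor$. We
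write
\[
 Q:=p^s\quad\text{if $e$ is even},\qquad
 q_0:=p^s,\quad P:=pq_0\quad\text{if $e$ is odd}.
\]
For $d\ge1$ consider the largest abelian extension of $\F_q(x)$ whose
conductor divides $(d+1)\infty$ and in which the $q$ finite rational
places split completely. It is a finite $p$-extension with constant
field $\F_q$, totally ramified at infinity. We denote its smooth
projective model by $\cX_{q,d}$. Every affine substitution of $x$ over
$\F_q$ lifts to this curve.

These fields were studied by Lauter \cite{Lauter} and Auer \cite{Auer}
as a source of curves with many points, and by Matignon--Rocher
\cite{MR} as a source of big actions. Lauter showed that they include
all three families of Deligne--Lusztig curves of positive genus. For
odd $e$ and $1\le i\le p-1$, the layer $\cR_i:=\cX_{q,P+i}$ has
equations
\begin{equation}\label{eq:layers}
 y_k^q-y_k=f_k(x):=x^{kq_0}(x^q-x),\qquad 1\le k\le i.
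\end{equation}
Thus $\cR_1$ is the Suzuki curve for $p=2$, and $\cR_2$ is the Ree
curve for $p=3$. For odd $p$, the curve $\cR_1$ is the generalized
Suzuki curve of Borges--Coutinho \cite{BC}.

The Deligne--Lusztig curves are supersingular. For the Hermitian and
Suzuki curves there is an explanation that works in every
characteristic. Their Galois groups over $\F_q(x)$ have exponent $p$,
and their degree-$p$ quotients have the form $y^p-y=xR(x)+cx$ with $R$
additive, so the theorem of van der Geer--van der Vlugt \cite{vGvV}
applies. We call a cover with these two properties \emph{quadratic}.
The Ree curve is not quadratic. Kazemifard and Tafazolian \cite{KT}
recently studied $\cR_2$ for $p>3$, under the name of generalized Ree
curve, and showed that its first Newton slope lies between the Hodge
bound $1/(P+2)$ and $1/3$. They left the exact value open. They also
proposed a study of the higher layers, in order to see how the
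behaviour in characteristic $3$ fits into the ray-class setting.

Our main result decides supersingularity for every $q$ and every
conductor. Curves of genus zero are counted as supersingular.

\begin{theorem}\label{thm:class}
The curve $\cX_{q,d}$ is supersingular if and only if $d\le d(q)$,
where
\[
 d(q):=
 \begin{cases}
 2Q,&e\text{ even},\ p\notin\{2,5\},\\
 2Q+1,&e\text{ even},\ p\in\{2,5\},\\
 P+1,&e\text{ odd},\ p\ge5,\\
 P+q_0,&e\ge3\text{ odd},\ p\in\{2,3\},\\
 q+3,&q\in\{2,3\}.
 \end{cases}
\]
A supersingular $\cX_{q,d}$ that is not quadratic is either the Ree
curve, with $q=3^{2s+1}$, or the curve $\cX_{q,2Q+1}$, with $q=5^{2s}$.
\end{theorem}

In particular, for $d>d(q)$ the curve is neither maximal nor minimal
over any finite field. The theorem also shows that the Ree curve has
exactly one companion in this family. For odd $p$ and $q=Q^2$, the curve
$\cC_Q:=\cX_{q,2Q+1}$ is given by
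\begin{equation}\label{eq:C}
 y^Q+y=x^{Q+1},\qquad z^q-z=x^{2Q}(x^q-x).
\end{equation}
This field already occurs in \cite{Auer}; what is new is its
arithmetic. Its second equation and the second equation of the Ree
curve are both of the form
\[
 \cZ_{A,B}:\quad z^q-z=x^{2A}(x^q-x),\qquad q=AB,
\]
with $A,B\ge1$ powers of $p$. For $p\ge5$ we can treat all such
factorizations of $q$.

\begin{theorem}\label{thm:five}
Let $p\ge5$. The curve $\cZ_{A,B}$ is supersingular if and only if
$p=5$ and $A=B$. For $p=5$, the $L$-polynomial of $\cC_Q$ over $\F_q$
is
\[
 (1+QT)^{Q(Q-1)}\,M(QT)^{Q(q-1)},
\]
where
\[
\begin{aligned}
 M(X):={}&(1-X)^{(Q-5)/30}(1+X)^{(Q-1)/2}(1+X+X^2)^{(Q+1)/3}\\
 &\times(1+X+X^2+X^3+X^4)^{Q/5}.
\end{aligned}
\]
\end{theorem}

The exponents become integers after multiplication by $q-1$. The curve
$\cC_Q$ has genus $g=Q^2(q-1)+Q(Q-1)/2$ and $Q^5+1$ rational points.
It carries a group of $Q^5(q-1)\sim g^{7/4}$ automorphisms, whose Sylow
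$p$-subgroup is a big action. For $p>5$ its complete Newton polygon is
given in Proposition~\ref{prop:NPC}.

We next turn to the slope questions of \cite{KT}. Write $\lmin$ for the
first Newton slope.

\begin{theorem}\label{thm:layers}
Let $p\ge5$, let $e$ be odd, and let $2\le i\le p-1$. Then
\[
 \frac1{i+1}\le\lmin(\cR_i)<\frac1{i+1}+\frac5{2p-2}.
\]
Equality holds on the left if $i\le3$ or if $i+1$ divides $p-1$. In
particular, the generalized Ree curve has first slope $1/3$.
\end{theorem}

The lower bound is an application of the digit-sum estimate of
Moreno--Moreno \cite{MM}, and the upper bound for $i=2$ is due to
\cite{KT}. The work lies in the upper bounds for $i\ge3$. In the
notation of \cite{KT}, the theorem gives $p\mid M_N$ for all $N\ge4$,
so the two nondivisibility conditions considered at the end of that
paper never hold.

Finally, we find the order of magnitude of the first slope for an
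arbitrary conductor. It exceeds the Hodge bound $1/d$ by a factor
comparable to $\sqrt q$.

\begin{theorem}\label{thm:all}
For every $q$ and every $d>p^{s+1}$,
\[
 \frac{p^{s-1}}{2d}<\lmin(\cX_{q,d})<\frac{p^{s+2}}{d}.
\]
\end{theorem}

The first slope of a \emph{generic} polynomial with prescribed
exponents is known by work of Blache \cite{Blache}. This does not
decide the questions above, because the splitting condition ties the
coefficients together and leaves only finitely many characters. We
obtain the upper bounds by evaluating suitable twists of these
characters, or short averages of them, over fields of small degree.

\section{Preliminaries}\label{sec:prelim}

We fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$
and normalize the valuation by $v(p)=1$. We write $[x]$ for the
Teichm\"uller lift of $x$, and $w(j)$ for the sum of the base-$p$
digits of $j$. Fix an isomorphism
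$\mathbf e:\mathbb Q_p/\Z_p\to\mu_{p^\infty}$. On any finite field of
characteristic $p$, let $\psi(x):=\mathbf e(\Tr[x]/p)$, where $\Tr$
without a subscript is the absolute trace.

\subsection{Characters and their slopes}

Let $W$ be the ring of Witt vectors of $\F_q$. We consider characters
of $p$-power order of the Galois group of $\F_q(x)$ that are unramified
outside infinity and trivial at $x=0$. By Artin--Schreier--Witt theory
they correspond bijectively to finite sums
\begin{equation}\label{eq:char}
 \chi=\sum_{j\ge1,\ p\nmid j}a_jx^j,\qquad a_j\in W[1/p]/W.
\end{equation}
The value of $\chi$ at a point $x$ of a finite extension $F/\F_q$ is
$\mathbf e(\Tr\sum a_j[x]^j)$. If $a_j\ne0$ has order $p^{k_j+1}$, the
conductor exponent of $\chi$ is $D+1$, where
\begin{equation}\label{eq:break}
 D:=\max_j jp^{k_j};
\end{equation}
see \cite{KW}. We call $D$ the \emph{break} of $\chi$. A character of
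order $p$ is $x\mapsto\psi(f(x))$ for a polynomial $f$, and we denote
it simply by $f$. We write $f\sim f'$ when two polynomials give the
same character.

Let $\chi$ be nontrivial, and let $S_F(\chi)$ be the sum of its values
on $F$. Then
\[
 L(\chi,T):=\exp\sum_{n\ge1}S_{\F_{q^n}}(\chi)\frac{T^n}n
 =\sum_nc_nT^n
\]
is a polynomial of degree $D-1$ whose reciprocal roots $\alpha$ have
absolute value $\sqrt q$. The \emph{slopes} of $\chi$ are the numbers
$v(\alpha)/e$. Their average is $1/2$, and we denote the smallest by
$\lambda(\chi)$. The $L$-polynomial of $\cX_{q,d}$ is the product of
the $L(\chi,T)$ over the nontrivial characters of break at most $d$
that take the value $1$ on all of $\F_q$. We call these the characters
of $\cX_{q,d}$.

Slopes are unchanged by extension of constants and by affine
substitutions over $\overline{\F}_p$. For any model of $\chi$ over a
finite field $F$, with $L$-function $\sum c_nT^n$ over $F$, we
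therefore have
\begin{equation}\label{eq:upper}
 \lambda(\chi)\le\frac{v(S_F(\chi))}{[F:\F_p]},\qquad
 \lambda(\chi)\le\frac{v(c_n)}{n[F:\F_p]}.
\end{equation}
Conversely, if $v(S_{\F_{q^n}}(\chi))\ge\lambda en$ for all $n$, then
$\lambda(\chi)\ge\lambda$, as one sees from the $p$-adic radius of
convergence of $L'/L$. If a nontrivial $\chi$ is the pullback of
$\chi'$ under a polynomial map, then $L(\chi',T)$ divides $L(\chi,T)$.

\subsection{The digit-sum bound}

Let $E(t):=\exp\sum_{i\ge0}t^{p^i}/p^i\in\Z_p[[t]]$ be the Artin--Hasse
series. For $y\in\F_{p^N}$ and an indeterminate $\pi$, taking
logarithms gives
\begin{equation}\label{eq:AH}
 E(\pi)^{\Tr[y]}=\prod_{l=0}^{N-1}E\bigl(\pi[y]^{p^l}\bigr).
\end{equation}
Define $\pi_k$ by $E(\pi_k)=\mathbf e(p^{-k-1})$, so that
$v(\pi_k)=1/(p^k(p-1))$. For characters of order $p$ the next lemma is
the bound of Moreno--Moreno \cite{MM,MSCK}. The usual proof gives the
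general case.

\begin{lemma}\label{lem:weight}
For $\chi$ as in \eqref{eq:char}, put $\kappa:=\max_jp^{k_j}w(j)$. Then
$\lambda(\chi)\ge1/\kappa$. In particular, if $\kappa\le2$, all slopes
of $\chi$ are $1/2$.
\end{lemma}

\begin{proof}
Write $a_j=\sum_{k\le k_j}p^{-k-1}[a_{jk}]$. By \eqref{eq:AH}, the value
of $\chi$ at $x\in\F_{p^N}$ is a power series, with integral
coefficients, in the quantities $\pi_k[x]^{jp^l}$. Since $w$ is
subadditive, every term $c[x]^m$ of this expansion satisfies
$v(c)\ge w(m)/(\kappa(p-1))$. The sum of $[x]^m$ over $\F_{p^N}$ is
$p^N$ for $m=0$. For $m>0$ it vanishes unless $p^N-1$ divides $m$, and
then $w(m)\ge N(p-1)$. Hence the character sum has valuation at least
$N/\kappa$.
\end{proof}

\subsection{Gauss sums}

For a multiplicative character $\theta$ of $\F_r$ put
$G(\theta):=\sum_{x\ne0}\theta(x)\psi(x)$. Stickelberger's theorem says
that
\begin{equation}\label{eq:Stick}
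 v\bigl(G([\,\cdot\,]^{-n})\bigr)=\frac{w(n)}{p-1},\qquad 0<n<r-1.
\end{equation}
By Fourier inversion, $\psi(y)=\sum_{n=0}^{r-1}\gamma_n[y]^n$ on $\F_r$,
with $\gamma_0=1$ and $v(\gamma_n)=w(n)/(p-1)$. Let $\Nm$ be the norm
from $\F_q$ to $\F_p$, and put $\eta(x):=[\Nm x]$. Then
\begin{equation}\label{eq:eta}
 v\bigl(G(\eta^{-n})\bigr)=\frac{en}{p-1},\qquad1\le n\le p-2.
\end{equation}

\section{The first ray-class layers}\label{sec:layers}

The results of this section are known in substance
\cite{Auer,Lauter,MR}. We prove them in the form needed later.

\begin{lemma}\label{lem:rotation}
Let $\chi=\sum a_jx^j$ be a character of $\cX_{q,d}$, and let
$a_j\ne0$. There are an exponent $j'$ of $\chi$ and an integer
$0\le l<e$ such that
\[
 (j',l)\ne(j,0),\qquad k_{j'}\ge k_j,\qquad j\equiv p^lj'\pmod{q-1}.
\]
If $j,j'<q-1$, then $l\ne0$, and the $e$ digits of $j$ are those of
$j'$ shifted cyclically by $l$ places. In that case the digit of $j$ in
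position $l$ and the digit of $j'$ in position $e-l$ are nonzero.
\end{lemma}

\begin{proof}
Let $\varphi$ be the Frobenius of $W$. The splitting condition says
that $\sum_{j',l}\varphi^l(a_{j'})[x]^{p^lj'}=0$ in $W[1/p]/W$ for all
$x\in\F_q$. Multiplying by $[x]^{-j}$ and summing over $x\ne0$, we get
\begin{equation}\label{eq:relation}
 \sum_{p^lj'\equiv j}\varphi^l(a_{j'})=0.
\end{equation}
Some term other than $a_j$ thus has order at least that of $a_j$. The
assertions on digits follow because $p\nmid jj'$.
\end{proof}

\begin{proposition}\label{prop:first}
\begin{enumerate}
\item[(a)] Let $e$ be odd and $d\le P+\max(q_0,p)$. The characters of
$\cX_{q,d}$ are the nonzero sums $\sum_k\mu_kf_k$ with $\mu_k\in\F_q$
and $1\le k\le\min(d-P,p-1)$.
\item[(b)] Let $e$ be even and $p$ odd. The characters of
$\cX_{q,2Q+1}$ are the nonzero polynomials
\[
 F_{a,b}:=ax^{2Q+1}-a^Qx^{Q+2}+bx^{Q+1},\qquad a\in\F_q,\quad b^Q=-b.
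\]
\item[(c)] Let $e$ be even and $p=2$. Then $\cX_{q,2Q+1}$ is quadratic.
\end{enumerate}
\end{proposition}

\begin{proof}
We first treat characters of order $p$, given by reduced polynomials.

(a) Apply Lemma~\ref{lem:rotation} to the degree $j$, so that
$j'\le j$. If $s=0$, then $j'<j$ and $j\equiv j'\pmod{p-1}$, so
$j=P+k$ with $1\le k\le p-1$. If $s\ge1$, then $j<P+q_0<q-1$. Both $l$
and $e-l$ are at most $s+1$, and one of them equals $s+1$. Hence
$j=P+k$ with $0<k<q_0$. The digit of $j$ in position $s$ vanishes, so
$l=s+1$ and $j'=kq_0+1$. Now $j'\le j$ again gives $k\le p-1$. For
such $k$,
\[
 \mu f_k\sim\mu^Px^{P+k}-\mu x^{kq_0+1}
\]
has break $P+k$ and vanishes on $\F_q$. We subtract it and use
induction on the degree.

(b) Here $j'\le j\le2Q+1<q-1$ forces $l=s$. Thus $j=\alpha Q+\beta$ and
$j'=\beta Q+\alpha$ with $1\le\beta\le\alpha$, so $j$ is $Q+1$ or
$2Q+1$. In the first case \eqref{eq:relation} shows that the leading
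coefficient satisfies $b^Q=-b$. The polynomials $F_{a,b}$ have trace
zero on $\F_q$, and we conclude as in (a).

(c) We must show that every exponent $j$ has $w(j)\le2$. For $q=4$ this
holds because $j\le5$. Let $q\ge16$, and take $j'$ as in
Lemma~\ref{lem:rotation}. If $j$ or $j'$ is $2Q+1$, then $w(j)=2$.
Otherwise both are less than $2Q$, so $l=s$, $j=Q+\beta$ and
$j'=\beta Q+1$. This gives $\beta=1$.

In every case a character of order $p$ has break at least $P+1$,
respectively $Q+1$. By \eqref{eq:break}, a character of larger order
has break at least $p$ times this number, which is outside the stated
ranges.
\end{proof}

Part (a) gives \eqref{eq:layers}. Part (b) gives \eqref{eq:C}, since
$F_{a,0}\sim-ax^{2Q}(x^q-x)$ and the $F_{0,b}$ are the characters of
the Hermitian curve.

\section{The cubic layers and characteristic five}\label{sec:cubic}

Let $p\ne3$, and write $A=p^a$, $B=p^b$, $e=a+b$ and
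$\delta:=\gcd(a,b)$. Let $V\subset\F_{q^3}$ be the kernel of the trace
to $\F_q$, so that $\F_{q^3}=\F_q\oplus V$. For $u\in V$ put
\[
 \alpha(u):=\Tr_{\F_{q^3}/\F_q}\bigl(u^A(u^q-u)\bigr),\qquad
 \beta(u):=\Tr_{\F_{q^3}/\F_q}\bigl(u^{2A}(u^q-u)\bigr).
\]
The next two statements extend the cubic point count that is carried
out in \cite{KT} for $(A,B)=(q_0,P)$.

\begin{lemma}\label{lem:lines}
Let $\ell$ be the number of $\F_q$-lines of $V$ on which $\alpha$
vanishes, and put $r:=p^\delta$.
\begin{enumerate}
\item[(a)] If $a/\delta\not\equiv b/\delta\pmod3$, then $\ell$ is the
number of roots of $t^2+t+1$ in $\F_r$.
\item[(b)] Otherwise $\ell=r+1$, and these lines are spanned by the
nonzero elements of $V\cap\F_{r^3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_j:=u^{q^j}$. Using $u_0+u_1+u_2=0$ and its $A$-th power, we get
\[
 \alpha(u)=\sum_{j\bmod3}u_j^A(u_{j+1}-u_j)=3(u_1^Au_2-u_0^{A+1}).
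\]
The map $u\mapsto t:=u^{q-1}$ is a bijection from the $q+1$ lines of
$V$ to the roots of $t^{q+1}+t+1$. Since $t^{q^2}=u_0/u_2$, the
equation $\alpha(u)=0$ means $t^A=t^{q^2}$. Equivalently, $t$ lies in
the field of degree $\gcd(3e,a+2b)$ over $\F_p$.

In case (a) this field is $\F_r\subseteq\F_q$, and the equation for $t$
becomes $t^2+t+1=0$. In case (b) it is $\F_{r^3}$. Then
$3\nmid e/\delta$, so the $q$-power map generates the Galois group of
$\F_{r^3}/\F_r$. By Hilbert's Theorem~90, $t=u^{q-1}$ with
$u\in\F_{r^3}$. Finally, $V\cap\F_{r^3}$ is a plane over $\F_r$.
\end{proof}

From now on in this section $p\ge5$. The characters of $\cZ_{A,B}$ are
\[
 \mu x^{2A}(x^q-x)\sim\mu^Bx^{B+2}-\mu x^{2A+1},\qquad\mu\in\F_q^\times.
\]
We write $S_n(\mu)$ for their sums over $\F_{q^n}$.

\begin{proposition}\label{prop:AB}
If $A\ne B$, then $1/3\le\lmin(\cZ_{A,B})<1/2$. In case \textup{(a)} of
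Lemma~\ref{lem:lines} the first slope is $1/3$.
\end{proposition}

\begin{proof}
The lower bound is Lemma~\ref{lem:weight}. For $x=c+u$ with $c\in\F_q$
and $u\in V$, the trace of $x^{2A}(x^q-x)$ to $\F_q$ is
$2c^A\alpha(u)+\beta(u)$. Summing over $c$ gives
$S_3(\mu)=q\sum_{\alpha(u)=0}\psi(\mu\beta(u))$. Therefore
\begin{equation}\label{eq:S3}
 \sum_{\mu\ne0}S_3(\mu)
 =q\bigl(q\,\#\{\alpha=\beta=0\}-1-\ell(q-1)\bigr)
 \equiv q(\ell-1)\pmod{q^2}.
\end{equation}
In case (a) we have $\ell\in\{0,2\}$, so some $S_3(\mu)$ has valuation
at most $e$, and \eqref{eq:upper} gives a slope at most $1/3$. In case
(b) both $a$ and $b$ are positive, and $a\ne b$ gives $e>2\delta$. Some
$S_3(\mu)$ then has valuation at most $e+\delta<3e/2$.
\end{proof}

The case $A=B$ reduces to polynomials of degree three. Their slopes are
known \cite{Sperber}. Since the case $p=5$ is essential here, we
include a proof. It uses the method of carries, as in \cite{HX}.

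\begin{lemma}\label{lem:cubic}
Let $c\ne0$. The character $cu^3+\gamma u$ has slopes $\lambda$ and
$1-\lambda$, where
\[
 \lambda=
 \begin{cases}
 1/3,&p\equiv1\pmod3,\\
 (p+1)/(3p-3),&p\equiv2\pmod3,\ \gamma\ne0,\\
 1/2,&p\equiv2\pmod3,\ \gamma=0.
 \end{cases}
\]
\end{lemma}

\begin{proof}
In the last case the character pulls back to $cx^{p+1}$, and
Lemma~\ref{lem:weight} applies. In the other cases let $S$ be the
character sum over a field of definition with $r=p^N$ elements. The
$L$-function is $1+ST+c_2T^2$ with $v(c_2)=N$, so
$\lambda=\min(v(S)/N,1/2)$. We have
\[
 S=r+(r-1)\sum_{m,n}\gamma_m\gamma_n[c]^m[\gamma]^n,
\]
where $0\le m,n\le r-1$ and $3m+n$ is a positive multiple of $r-1$. Let
$m_j,n_j$, for $j\bmod N$, be the digits of $m,n$. The numbers
\[
 \kappa_j:=\frac1{r-1}\sum_{l=0}^{N-1}(3m_{j+l}+n_{j+l})p^l
\]
are positive integers, and $3m_j+n_j=p\kappa_{j+1}-\kappa_j$.

If $p\equiv1\pmod3$, summing over $j$ gives $w(m)+w(n)\ge N(p-1)/3$,
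with equality only for $(m,n)=((r-1)/3,0)$. Hence $v(S)=N/3$.

If $p=3h-1$, then
\[
 m_j+n_j\ge h\kappa_{j+1}
 -\Bigl\lfloor\frac{\kappa_j+\kappa_{j+1}}3\Bigr\rfloor
 \ge h\kappa_{j+1}-(\kappa_j+\kappa_{j+1}-2).
\]
Hence $w(m)+w(n)\ge Nh+(h-2)\sum_j(\kappa_j-1)$. For $p=5$ this gives
$v(S)\ge N/2$, as required. For $p>5$ the value $Nh$ is attained
exactly once, namely when $\kappa_j=1$, $m_j=h-1$ and $n_j=1$ for all
$j$. Thus $v(S)=Nh/(p-1)$ when $\gamma\ne0$.
\end{proof}

\begin{proposition}\label{prop:NPC}
Let $q=Q^2$, let $a\in\F_q^\times$, and put $c:=-a^{2Q+2}/3\in\F_Q$.
For every $b$ with $b^Q=-b$ we have, over $\F_q$,
\begin{equation}\label{eq:Airy}
 L(F_{a,b},T)=\prod_{\gamma\in\F_Q}L(cu^3+\gamma u,T).
\end{equation}
Consequently, if $p\equiv1\pmod3$, then
\[
 \NP(\cC_Q)=\{1/2\}^{Q(Q-1)}\sqcup\{1/3,\,2/3\}^{Q^2(q-1)}.
\]
If $p\equiv2\pmod3$ and $\lambda:=(p+1)/(3p-3)$, then
\[
 \NP(\cC_Q)=\{1/2\}^{Q(Q-1)+2Q(q-1)}
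 \sqcup\{\lambda,\,1-\lambda\}^{Q(Q-1)(q-1)}.
\]
\end{proposition}

\begin{proof}
Put $b_1:=-ba^{Q+1}/2$, so that $b_1^Q=-b_1$, and put $u:=x^Q-x$. Then
\[
 F_{a,b}(ax)=-3c(x^{2Q+1}-x^{Q+2})-2b_1x^{Q+1}.
\]
The difference between $cu^3+b_1u^2$ and this polynomial is
\[
 c(x^{3Q}-x^3)+b_1(x^{2Q}+x^2)=(cx^3-b_1x^2)^Q-(cx^3-b_1x^2).
\]
Thus $F_{a,b}(ax)\sim cu^3+b_1u^2$. The characters of the cover
$x\mapsto u$ are the $\gamma u$ with $\gamma\in\F_Q$. Hence
$L(F_{a,b},T)$ is the product of the $L$-functions of
$cu^3+b_1u^2+\gamma u$.

The substitution $u\mapsto u-b_1/(3c)$ removes the quadratic term. It
replaces $\gamma$ by $\gamma-b_1^2/(3c)$, which again runs over $\F_Q$.
It also adds a constant $c_0$ with $c_0^Q=-c_0$, whose trace is zero.
This proves \eqref{eq:Airy}.

There are $Q(q-1)$ characters with $a\ne0$. The remaining ones
contribute the $L$-polynomial $(1+QT)^{Q(Q-1)}$ of the Hermitian curve.
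The polygons now follow from Lemma~\ref{lem:cubic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
We have $(p+1)/(3p-3)=1/2$ exactly when $p=5$. The first assertion
therefore follows from Proposition~\ref{prop:AB},
Lemma~\ref{lem:cubic} and \eqref{eq:Airy}.

Let $p=5$ and $\cZ:=\cZ_{Q,Q}$. Since \eqref{eq:Airy} does not depend
on $b$,
\[
 L_{\cC_Q}(T)=(1+QT)^{Q(Q-1)}L_{\cZ}(T)^Q.
\]
Write the $2Q(q-1)$ reciprocal roots of $L_{\cZ}$ as $Q\varepsilon$.
Each polynomial $cu^3+\gamma u$ is odd and defined over $\F_Q$. Its
$L$-function over $\F_Q$ thus has real coefficients, which lie in
$\mathbb Q(\sqrt5)$. Its reciprocal roots, divided by $\sqrt Q$, are
roots of unity of degree at most $2$ over $\mathbb Q(\sqrt5)$, so their
orders belong to $\{1,2,3,4,5,6,10\}$. The numbers $\varepsilon$ are
their squares and have order $1$, $2$, $3$ or $5$. Since
$L_{\cZ}\in\Z[T]$, all primitive $n$-th roots of unity occur with the
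same multiplicity, which we write as $(q-1)m_n$.

We determine the $m_n$ from three sums. First, $S_1(\mu)=q$. Next,
write $x\in\F_{q^2}$ as $c+u$ with $c\in\F_q$ and $u^q=-u$. The trace
of $x^{2Q}(x^q-x)$ to $\F_q$ is $-8c^Qu^{Q+1}$, so $S_2(\mu)=q$.

Finally, by Lemma~\ref{lem:lines}(b), $\alpha$ vanishes on $Q+1$ lines,
spanned by elements $u\in\F_{Q^3}\setminus\F_Q$. For these $u^Q=u_2$,
so
\[
 \beta(u)=\sum_{j\bmod3}u_{j+2}^2(u_{j+1}-u_j)
 =\pm(u_0-u_1)(u_1-u_2)(u_2-u_0)\ne0.
\]
Hence \eqref{eq:S3} gives $\sum_{\mu\ne0}S_3(\mu)=-Q^3(q-1)$.

Since $\sum_{\mu\ne0}S_n(\mu)=-Q^n\sum\varepsilon^n$, we obtain
\begin{align*}
 m_1+m_2+2m_3+4m_5&=2Q,& m_1-m_2-m_3-m_5&=-Q,\\
 m_1+m_2-m_3-m_5&=-1,& m_1-m_2+2m_3-m_5&=1.
\end{align*}
The unique solution is
\[
 m_1=\frac{Q-5}{30},\qquad m_2=\frac{Q-1}2,\qquad
 m_3=\frac{Q+1}3,\qquad m_5=\frac Q5.\qedhere
\]
\end{proof}

\section{The first Newton slope of the Ree layers}\label{sec:Ree}

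Throughout this section $e$ is odd, and $f_k$ is defined by
\eqref{eq:layers} for every $k\ge1$. The sum of $\mu f_k$ over $\F_q$
equals $q$ and says nothing about small slopes. We use instead a twist
over $\F_q$, and then an average over $\F_{q^2}$.

\begin{lemma}\label{lem:twist}
Put $j:=kq_0+1$, and let $\theta\ne1$ be a character of $\F_q^\times$
with $\theta^j=1$. For some $\mu\in\F_q^\times$ the character $\mu f_k$
is nontrivial and satisfies $\lambda(\mu f_k)\le v(G(\theta))/e$.
\end{lemma}

\begin{proof}
Since $\gcd(j,q-1)>1$, there is $\gamma\in\F_q\setminus\{1\}$ with
$\gamma^j=1$. Choose $c\in\overline{\F}_q$ with $c^{q-1}=\gamma$. Then
$c^j\in\F_q$, and
\[
 \mu f_k(cx)=\mu c^jx^{kq_0}(\gamma x^q-x)
\]
has coefficients in $\F_q$. As a function on $\F_q$ it equals
$\nu x^j$, where $\nu:=\mu c^j(\gamma-1)$ runs over $\F_q^\times$. Now
\[
 \sum_{\nu\ne0}\theta(\nu)\sum_{x\in\F_q}\psi(\nu x^j)=(q-1)G(\theta).
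\]
So one of the inner sums has valuation at most $v(G(\theta))<e$. The
corresponding character is geometrically nontrivial, and
\eqref{eq:upper} applies.
\end{proof}

\begin{lemma}\label{lem:central}
Let $p$ be odd and $i\le p-1$. Let $k_1,\ldots,k_n$ be integers in
$[1,i]$ with $n\le p-2$ and $\sum_l(k_l+1)=2p-2$. If the coefficient of
$X^{p-1}$ in
\[
 \Phi(X):=\prod_{l=1}^n(1-X)(1-X^{k_l})\in\F_p[X]
\]
is nonzero, then $\lmin(\cR_i)\le n/(2p-2)$.
\end{lemma}

\begin{proof}
Choose $\xi\in\F_{p^2}^\times$ with $\xi^p=-\xi$. Since $e$ is odd,
every $x\in\F_{q^2}$ is $c+\xi u$ with $c,u\in\F_q$, and its conjugate
is $\bar x=c-\xi u$. Write $x^k-\bar x^k=\xi h_k(c,u)$ with
$h_k\in\F_p[c,u]$. The trace of $f_k(x)$ to $\F_q$ is
\[
 T_k=(\bar x-x)(x^k-\bar x^k)^{q_0}=-2\xi^{1+q_0}\,u\,h_k^{q_0},
\]
and $\xi^{1+q_0}\in\F_p^\times$. The norm is invariant under the
$q_0$-power map. Hence $\Nm T_k$ is a fixed nonzero multiple of
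$\Nm(uh_k)$.

We now average over the coefficients, in the manner of \cite{MSCK}. Let
$n_k$ be the number of $l$ with $k_l=k$, and let $k$ run over the
values with $n_k>0$. Then
\[
 \sum_{\mu_k\in\F_q^\times}\prod_k\eta(\mu_k)^{-n_k}\,
 S_{\F_{q^2}}\Bigl(\sum_k\mu_kf_k\Bigr)
 =\prod_kG(\eta^{-n_k})\cdot\sum_{c,u}\prod_k\eta(T_k)^{n_k}.
\]
By \eqref{eq:eta} the product of the Gauss sums has valuation
$en/(p-1)$. In view of \eqref{eq:upper}, it suffices to show that the
last sum is a unit.

Put $F:=\prod_luh_{k_l}\in\F_p[c,u]$, a form of degree $2p-2$. Up to a
nonzero constant, the reduction of that sum is
$\sum_{c,u}F(c,u)^{1+p+\cdots+p^{e-1}}$. This is the coefficient of
$(cu)^{q-1}$ in $\prod_{j<e}F(c^{p^j},u^{p^j})$. The only way to write
$q-1=\sum_{j<e}b_jp^j$ with $0\le b_j\le2p-2$ is with all $b_j=p-1$. So
the coefficient is the $e$-th power of the coefficient of $(cu)^{p-1}$
in $F$.

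The latter is nonzero exactly when $F\notin(c^p,u^p)$. Over $\F_{p^2}$
this ideal equals $(x^p,\bar x^p)$, and $F$ is a nonzero multiple of
$\prod_l(x-\bar x)(x^{k_l}-\bar x^{k_l})$. The condition is therefore
our hypothesis on $\Phi$.
\end{proof}

For a given sequence $(k_l)$ the central coefficient of $\Phi$ may
vanish. We shall vary six of the $k_l$ and show that it cannot vanish
for all choices.

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
The exponents of $f_k$ have digit sum at most $k+1$, so the lower bound
is Lemma~\ref{lem:weight}.

We next prove the cases of equality. For $i=2$ apply
Proposition~\ref{prop:AB} to $(A,B)=(q_0,P)$. If $i+1$ divides $p-1$,
then it divides $iq_0+1$. Lemma~\ref{lem:twist}, with
$\theta=\eta^{-(p-1)/(i+1)}$, and \eqref{eq:eta} give a slope at most
$1/(i+1)$. For $i=3$ take $n=(p-1)/2$ and all $k_l=3$ in
Lemma~\ref{lem:central}. Then
\[
 \Phi=(1+X+\cdots+X^{p-1})(1+X+X^2)^{(p-1)/2}
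\]
has central coefficient $3^{(p-1)/2}\ne0$. Thus $\lmin(\cR_3)=1/4$.

Now let $i\ge4$. Since $\cR_i$ covers $\cR_3$, we have
$\lmin(\cR_i)\le1/4$. This proves the upper bound for $p\le11$, so
assume $p\ge13$. Then $2p-8\ge i+5$, and we can write
\[
 2p-8=m(i+1)+K,\qquad m\ge0,\quad i+5\le K\le2i+5.
\]
Put $n:=m+6$. Then $n<(2p-2)/(i+1)+5$, so it suffices to prove
$\lmin(\cR_i)\le n/(2p-2)$. If $2n\ge p$, this again follows from the
bound $1/4$. Assume therefore that $2n<p$.

As $6\le K\le3i+1$, we can write $K=K_1+K_2+K_3$ with
$2\le K_t\le i+1$ and with $K_1,K_2$ even. We consider the sequences
consisting of $m$ copies of $i$ and three pairs $(k_t,K_t-k_t)$, where
$0<k_t<K_t$. They satisfy the numerical conditions of
Lemma~\ref{lem:central}.

Let $\mathcal P_D$ be the space of $f\in\F_p[X]$ with
$X^Df(1/X)=f(X)$. The products $(1-X^k)(1-X^{K_t-k})$ with
$0<k\le K_t/2$ are linearly independent and lie in
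$(1-X)^2\mathcal P_{K_t-2}$, so they form a basis of that space.
Moreover, for even $D$ the products of elements of $\mathcal P_D$ and
$\mathcal P_{D'}$ span $\mathcal P_{D+D'}$, as one sees by using the
variable $X+X^{-1}$. The polynomials $\Phi$ of our sequences therefore
span $H\cdot\mathcal P_{K-6}$, where
\[
 H:=(1-X)^{m+12}(1-X^i)^m\in\mathcal P_{2p+4-K}.
\]

Suppose that all these $\Phi$ have central coefficient zero. Write
$H=\sum H_rX^r$. The central coefficient of $H\cdot(X^j+X^{K-6-j})$ is
$2H_{p-1-j}$. Hence $H_r=0$ for $N\le r\le p-1$, where $N:=p+5-K$. We
have $N\le p-i$, and $N\ge1$ because $H(0)=1$. So we can write
\[
 H=H^-+X^pH^+,\qquad H^-\ne0,\quad\deg H^-<N.
\]

The roots of $H$ are $i$-th roots of unity. Thus $H$ is killed by an
operator $\mathcal D:=(1-X^i)\,d/dX-\tau(X)$ with $\deg\tau\le i-1$.
The polynomial $\mathcal DH^-=-X^p\mathcal DH^+$ has degree at most
$N+i-2<p$, so it vanishes. Hence $H^-/H$ has zero derivative, and all
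its zeros and poles have order divisible by $p$. Every root of $H$ has
multiplicity at most $2m+12=2n<p$. Therefore $H$ divides $H^-$. This is
impossible, since $\deg H^-<N\le\deg H$.

So Lemma~\ref{lem:central} applies to one of our sequences, and the
proof is complete.
\end{proof}

\section{The supersingular ray class fields}\label{sec:class}

The curve $\cX_{q,d+1}$ covers $\cX_{q,d}$. To prove
Theorem~\ref{thm:class}, it is therefore enough to examine $d=d(q)$ and
$d=d(q)+1$.

\begin{proposition}\label{prop:ss}
The curve $\cX_{q,d(q)}$ is supersingular. It is quadratic unless $q$
is an odd power of $3$ or an even power of $5$.
\end{proposition}

\begin{proof}
For $q=2$, characters of order $4$ have break at least $6$, and the
exponents $1,3,5$ have digit sum at most $2$. For all other $q$ outside
the two exceptional cases, the curve is quadratic by
Proposition~\ref{prop:first}. Quadratic covers are supersingular by
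Lemma~\ref{lem:weight}.

For $q=5^{2s}$ we use Theorem~\ref{thm:five}. For $q=3^{2s+1}$ the
curve is the Ree curve by Proposition~\ref{prop:first}(a), and it is
supersingular; see \cite{HP}. The smallest case $q=3$ can also be
checked directly. A translation takes each character
$\mu_1f_1\pm f_2$ to $\pm f_2$. The sums of the latter over $\F_3$ and
$\F_9$ both equal $3$, so its $L$-function is $(1+3T^2)(1+3T+3T^2)$.
\end{proof}

\begin{proposition}\label{prop:even}
If $e$ is even, then $\cX_{q,d(q)+1}$ is not supersingular.
\end{proposition}

\begin{proof}
For $p\ge7$ this is Proposition~\ref{prop:NPC}. In the remaining cases
we write $\zeta_n:=\mathbf e(1/n)$.

Let $p=5$, and choose $b\ne0$ with $b^Q=-b$. Then $bx^{2Q+2}$ is a
character of $\cX_{q,2Q+2}$. Since $4\mid2Q+2$, it is geometrically a
pullback of $u^4$. The sum of $u^4$ over $\F_5$ is $5+4(\zeta_5-1)$,
which has valuation $1/4$.

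Let $p=3$. Subtraction of Witt vectors gives
\[
 [x^Q]-[x]\equiv[x^Q-x]+3\bigl[(x^{2Q+1}-x^{Q+2})^{1/3}\bigr]\pmod9.
\]
The left side has trace zero. Hence the character $F_{1,0}$ of
$\cX_{q,2Q+1}$ is the pullback, under $u=x^Q-x$, of the character
$-u/9$. The sum of the latter over $\F_3$ is
$3+(\zeta_9-1)^2/\zeta_9$, which has valuation $1/3$.

Let $p=2$. Choose $b\in\F_q\setminus\F_Q$ and put $a:=[b]-[b]^Q$. This
is a unit of $W$ whose trace to the Witt ring of $\F_Q$ is zero. Thus
$ax^{Q+1}/4$ is a character of $\cX_{q,2Q+2}$. It is geometrically
equivalent to $a[\gamma]x^{Q+1}/4$ for every $\gamma\in\F_q^\times$.
Choose $\gamma$ so that the relative trace $a'$ of $a[\gamma]$ is a
unit. The sum of this twist over $\F_q$ is
\[
 (Q+1)J-Q,\qquad J:=\sum_{y\in\F_Q}\zeta_4^{\Tr(a'[y])}.
\]
From $[y+z]\equiv[y]+[z]+2[(yz)^{1/2}]\pmod4$ and orthogonality we get
$J\bar J=Q$. As $J\in\Z[\zeta_4]$, it follows that $v(J)=s/2$. The sum
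thus has valuation $e/4$.

In each case \eqref{eq:upper} gives a slope less than $1/2$.
\end{proof}

\begin{proposition}\label{prop:odd}
If $e$ is odd, then $\cX_{q,d(q)+1}$ is not supersingular.
\end{proposition}

\begin{proof}
For $p\ge5$ the curve is $\cR_2$, whose first slope is $1/3$. For $q=2$
consider the character $(x^3-x)/4$, of break $6$. Its sums over $\F_2$
and $\F_4$ are $2$ and $2-2\zeta_4$. Hence $c_2=3-\zeta_4$ has
valuation $1/2$, and there is a slope at most $1/4$.

In the remaining cases $p\in\{2,3\}$ and $d(q)=P+\max(q_0,p)$. The
characters
\[
 \mu f_{p+1}\sim\mu^Px^{P+p+1}-\mu x^{P+q_0+1}
\]
are trivial on $\F_q$ and have break at most $d(q)+1$. We distinguish
three cases.

\emph{Case 1: $s\equiv1\pmod3$.} Then $3\mid e$, and $n:=p^2+p+1$
divides both $q-1$ and $(p+1)q_0+1$. The integer
$(q-1)/n=(p-1)(1+p^3+\cdots+p^{e-3})$ has digit sum $(p-1)e/3$. By
Lemma~\ref{lem:twist} and \eqref{eq:Stick}, there is a slope at most
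$1/3$.

\emph{Case 2: $p=3$ and $s\not\equiv1\pmod3$.} We regard
$f:=x^{P+4}-x^{4q_0+1}$ as a character over $\F_3$, and write $S_n$ for
its sum over $\F_{3^n}$. We have $S_1=3$. On $\F_9$ the function $f$ is
$0$ or $x^7-x^5$, according as $s$ is odd or even. Since $x^7=(x^5)^3$
on $\F_9$, we get $S_2=9$.

On $\F_{27}$ the function $f$ is $x^7-x^5$ or $x^5-(x^7)^9$, according
as $s\equiv0$ or $2\pmod3$. With $x_j:=x^{3^j}$ it follows that
\[
 \Tr f(x)=\pm(x_0-x_1)(x_1-x_2)(x_2-x_0).
\]
This odd function vanishes only on $\F_3$. Hence
$S_3=3+12(\zeta_3+\zeta_3^2)=-9$, and
\[
 c_3=\frac{S_3}3+\frac{S_1S_2}2+\frac{S_1^3}6=15.
\]
By \eqref{eq:upper} there is a slope at most $1/3$.

\emph{Case 3: $p=2$, $s\ge2$ and $s\not\equiv1\pmod3$.} We use
Lemma~\ref{lem:lines} with $(A,B)=(q_0,P)$. It shows that
$\alpha(u)=0$ only for $u=0$. Write $x\in\F_{q^3}$ as $c+u$, and put
$C:=c^{q_0}$. The trace of $f_1(x)$ to $\F_q$ is $\alpha(u)$. Since
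\[
 \alpha(u)^P=\Tr_{\F_{q^3}/\F_q}\bigl(u^P(u-u^q)\bigr),
\]
the trace of $f_3(x)$ is $C^2\alpha(u)+C\alpha(u)^P+\rho(u)$, for a
function $\rho$ with $\rho(0)=0$.

The sum of $\psi(C^2\alpha+C\alpha^P)$ over $C\in\F_q$ is $q$ if
$\alpha^{2P}=\alpha$, and is zero otherwise. As $\gcd(s+2,2s+1)=1$, the
condition means that $\alpha\in\F_2$. Moreover $\psi(1)=-1$ on $\F_q$.
Therefore
\[
 S_{\F_{q^3}}(f_3)+S_{\F_{q^3}}(f_3+f_1)
 =q\sum_{\alpha(u)\in\F_2}\psi(\rho(u))\bigl(1+\psi(\alpha(u))\bigr)=2q.
\]
One of the two characters thus has a slope at most $(e+1)/(3e)<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The criterion follows from Propositions~\ref{prop:ss}, \ref{prop:even}
and~\ref{prop:odd}. In the two exceptional cases,
Proposition~\ref{prop:first} shows that each $\cX_{q,d}$ with
$d\le d(q)$ is either quadratic or equal to $\cX_{q,d(q)}$.
\end{proof}

\section{The first slope for an arbitrary conductor}\label{sec:all}

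For large $d$ the first slope is governed by characters of large order.
The upper bound below uses the $T$-adic $L$-function of Liu--Wan
\cite{LW}. The idea of passing from order $p$ to higher orders through
one of its coefficients is taken from Davis--Wan--Xiao \cite{DWX}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $j$ be an exponent of a character of $\cX_{q,d}$, and put $k:=k_j$.
Define $h$ by $p^{h-1}\le d/p^k<p^h$. We claim that
\begin{equation}\label{eq:digits}
 w(j)\le(p-1)(2h-e).
\end{equation}
Since $j<p^h$, this is clear if $h\ge e$. Otherwise take $j'$ and $l$
from Lemma~\ref{lem:rotation}. By \eqref{eq:break} we also have
$j'<p^h$. Read cyclically, the $e$ digits of $j$ then contain a block
of $e-h$ zeros just before position $0$, and another just before
position $l$. These positions are distinct and carry nonzero digits, so
the blocks are disjoint. This proves \eqref{eq:digits}.

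In particular $\nu:=h-s\ge1$, and $2h-e\le2\nu\le2p^{\nu-1}$. Hence
\[
 p^kw(j)\le2(p-1)p^{k+h-1-s}<2d/p^{s-1}.
\]
Lemma~\ref{lem:weight} now gives the lower bound.

For the upper bound put $n:=p^{s+1}$ and
$F(x):=x^{n+1}-x^{q/n+1}\in\Z[x]$. Since $n(q/n+1)\equiv n+1\pmod{q-1}$,
we have $\Tr F([x])=0$ for $x\in\F_q$. Thus $\chi_k:=F/p^{k+1}$ is
trivial on $\F_q$, and its break is $p^k(n+1)$. We regard $\chi_k$ as a
character over $\F_p$, and put
\[
 S_N(\pi):=\sum_{x\in\F_{p^N}}E(\pi)^{\Tr F([x])}\in\Z_p[[\pi]].
\]
The proof of Lemma~\ref{lem:weight} shows that $S_N(\pi)-p^N$ has
$\pi$-adic order at least $N(p-1)/2$. Write
\[
 \sum_mc_m^*(\pi)T^m:=(1-pT)\exp\sum_NS_N(\pi)\frac{T^N}N
 =\exp\sum_N\bigl(S_N(\pi)-p^N\bigr)\frac{T^N}N.
\]
The Euler product shows that $c_m^*\in\Z_p[[\pi]]$, and the last
expression shows that $c_m^*$ has order at least $m(p-1)/2$. In
particular $c_n^*=\pi^{n(p-1)/2}U(\pi)$ with $U\in\Z_p[[\pi]]$.

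The coefficient of $T^n$ in $L(\chi_k,T)$ is
$\sum_{a=0}^np^ac^*_{n-a}(\pi_k)$. The terms with $a\ge1$ have valuation
greater than $n/(2p^k)$. So this coefficient has valuation $n/(2p^k)$
if and only if $U$ is a unit, and that condition does not depend on
$k$. It holds for $k=0$, because $L(\chi_0,T)$ has degree $n$ and all
its slopes are $1/2$. By \eqref{eq:upper} we conclude that
$\lambda(\chi_k)\le1/(2p^k)$ for every $k$.

Take the largest $k\ge0$ with $p^k(n+1)\le d$. Then
\[
 \lmin(\cX_{q,d})\le\frac1{2p^k}<\frac{p(n+1)}{2d}<\frac{p^{s+2}}d.
 \qedhere
\]
\end{proof}

\section{Final remarks}

The two non-quadratic families in Theorem~\ref{thm:class} have
different arithmetic. The Ree curve becomes maximal over $\F_{q^6}$. In
characteristic $5$, the curve $\cC_Q$ becomes minimal over
$\F_{q^{30}}$, but it is never maximal, because some of its normalized
Frobenius eigenvalues have odd order. As $Q\to\infty$, the proportions
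of normalized eigenvalues of orders $1,2,3,5$ tend to $1/60$, $1/4$,
$1/3$ and $2/5$. These are the proportions of elements of the same
orders in the alternating group $A_5$.

Two parts of the problem posed in \cite{KT} are not settled here. For
$p>3$ we have found the first slope of the generalized Ree curve, but
not its multiplicity or the intermediate slopes. For $i\ge4$ with
$i+1\nmid p-1$, Theorem~\ref{thm:layers} locates $\lmin(\cR_i)$ only
within an interval of length $5/(2p-2)$.

It would also be interesting to classify the supersingular
\emph{subcovers} of $\cX_{q,d}$, with $d<q$, to which the affine group
of $\F_q$ lifts. Theorem~\ref{thm:five} does this for the covers
$\cZ_{A,B}$ with $p\ge5$. Our method leaves open the cubic characters
whose exponents have three nonzero digits.

\begin{thebibliography}{99}

\bibitem{Auer}
R.~Auer, \emph{Ray class fields of global function fields with many
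rational places}, Acta Arith. \textbf{95} (2000), 97--122.

\bibitem{Blache}
R.~Blache, \emph{Valuation of exponential sums and the generic first
slope for Artin--Schreier curves}, J. Number Theory \textbf{132}
(2012), 2336--2352.

\bibitem{BC}
H.~Borges and M.~Coutinho, \emph{On the zeta function and the
automorphism group of the generalized Suzuki curve}, Trans. Amer. Math.
Soc. \textbf{374} (2021), 1899--1917.

\bibitem{DWX}
C.~Davis, D.~Wan and L.~Xiao, \emph{Newton slopes for
Artin--Schreier--Witt towers}, Math. Ann. \textbf{364} (2016),
1451--1468.

\bibitem{vGvV}
G.~van der Geer and M.~van der Vlugt, \emph{Reed--Muller codes and
supersingular curves.~I}, Compositio Math. \textbf{84} (1992),
333--367.

\bibitem{HP}
J.~P.~Hansen and J.~P.~Pedersen, \emph{Automorphism groups of Ree type,
Deligne--Lusztig curves and function fields}, J. Reine Angew. Math.
\textbf{440} (1993), 99--109.

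\bibitem{HX}
H.~D.~L.~Hollmann and Q.~Xiang, \emph{A proof of the Welch and Niho
conjectures on cross-correlations of binary $m$-sequences}, Finite
Fields Appl. \textbf{7} (2001), 253--286.

\bibitem{KT}
A.~Kazemifard and S.~Tafazolian, \emph{On the generalized Ree curve},
preprint, 2026, arXiv:2609.33912.

\bibitem{KW}
M.~Kosters and D.~Wan, \emph{Genus growth in $\Z_p$-towers of function
fields}, Proc. Amer. Math. Soc. \textbf{146} (2018), 1481--1494.

\bibitem{Lauter}
K.~Lauter, \emph{Deligne--Lusztig curves as ray class fields},
Manuscripta Math. \textbf{98} (1999), 87--96.

\bibitem{LW}
C.~Liu and D.~Wan, \emph{$T$-adic exponential sums over finite fields},
Algebra Number Theory \textbf{3} (2009), 489--509.

\bibitem{MR}
M.~Matignon and M.~Rocher, \emph{Smooth curves having a large
automorphism $p$-group in characteristic $p>0$}, Algebra Number Theory
\textbf{2} (2008), 887--926.

\bibitem{MM}
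O.~Moreno and C.~J.~Moreno, \emph{Improvements of the
Chevalley--Warning and the Ax--Katz theorems}, Amer. J. Math.
\textbf{117} (1995), 241--244.

\bibitem{MSCK}
O.~Moreno, K.~W.~Shum, F.~N.~Castro and P.~V.~Kumar, \emph{Tight bounds
for Chevalley--Warning--Ax--Katz type estimates, with improved
applications}, Proc. London Math. Soc. (3) \textbf{88} (2004),
545--564.

\bibitem{Sperber}
S.~Sperber, \emph{On the $p$-adic theory of exponential sums}, Amer. J.
Math. \textbf{108} (1986), 255--296.

\end{thebibliography}

\end{document}
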